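\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,paralist,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem{algorithm}{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\proba}{\mathbb P}
\newcommand{\T}{\mathcal T}
\renewcommand{\L}{\mathcal L}
\newcommand{\LL}{\mathbb L}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Pa}{\mathcal P}
\newcommand{\p}{\mathfrak p}
\newcommand{\Cont}{\mathfrak C}
\newcommand{\Fen}{\mathfrak F}
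\newcommand{\GFF}{\mathfrak G}
\newcommand{\Brown}{\mathfrak B}
\newcommand{\Snake}{\mathcal Z}
\newcommand{\hmu}{\hat\mu}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Exact Gauges for the Looptree, Fennec, and Snake of ICRT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the looptree of every ICRT (inhomogeneous continuum random tree) has an exact Hausdorff gauge and an exact packing gauge. The gauges are explicit, and both measures are deterministic multiples of the mass measure. We determine the moduli of continuity of the contour path, the fennec and the snake, up to universal constants. We also prove that Blanc-Renaudie's sufficient condition for the continuity of the Gaussian free field on the ICRT is necessary. No assumption is made on the parameter of the ICRT.
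\end{abstract}

\section{Introduction}
\subsection{Motivation and overview of the results}
Blanc-Renaudie \cite{BR22} associates with each ICRT a compact metric space, its looptree, in which the vertices of large degree are opened into cycles. The looptree carries a mass measure, a contour path, and a Gaussian field called the fennec. The fennec read along the contour is the snake. Such objects arise in the study of random planar maps with prescribed face degrees, see Marzouk \cite{Mar}.

The paper \cite{BR22} contains three quantitative results: the fractal dimensions of the looptree, H\"older exponents, and a sufficient condition for the continuity of the Gaussian free field on the tree. We give the sharp form of each, for every parameter.
\begin{compactitem}
\item The mass measure is both a Hausdorff measure and a packing measure, for two explicit gauges (Theorem \ref{Main}). These gauges are the upper and lower envelopes of the volume of a small ball around a typical point (Theorem \ref{LIL}).
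\item The integral test for the Gaussian free field is necessary, as conjectured in \cite{BR22} after Theorem 2.4 there (Theorem \ref{GFFThm}).
\item The H\"older exponents are replaced by moduli of continuity, with upper and lower bounds of the same order at all small scales (Theorem \ref{Moduli}).
\end{compactitem}

For the Brownian tree, which is a special case, the exact Hausdorff measure is due to Duquesne and Le Gall \cite{DLG06}. Duquesne found the exact packing measure of L\'evy trees under a doubling assumption \cite{Duq12}, and showed that non-Brownian stable trees have no regularly varying exact Hausdorff gauge \cite{Duq10}. So looptrees behave better than trees. For L\'evy trees, the analogue of Theorem \ref{GFFThm} is in \cite[Section 4.5]{DLG02}.

The closest work on looptrees is by Archer \cite{Archer}. For the $\alpha$-stable looptrees of Curien and Kortchemski \cite{CK}, she compares the volume of a typical ball with $r^\alpha(\log\log 1/r)^\beta$. She places the upper envelope between $\beta=1$ and $\beta=(4\alpha-3)/(\alpha-1)$, and the lower envelope between $\beta=-\alpha$ and $\beta=1-\alpha$. For parameters with the stable decay, our gauges have $\beta=1$ and $\beta=1-\alpha$. Kortchemski and Marzouk \cite{KM} compute the dimensions of L\'evy looptrees, and leave the exact gauges as an open question. L\'evy trees are ICRT with a random parameter \cite{BR21,Wang}, and the same is expected for their looptrees. We do not prove this identification, and all our statements concern the looptrees of \cite{BR22}.

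\subsection{Stick breaking and counting leaves}
The general scheme is classical (see e.g.\ \cite{DLG06,Duq12,LG}): estimate the densities of the mass measure, discard the exceptional points, and apply a zero--one law. Here there is no self-similarity and no excursion theory, and the geometry may alternate between that of a cycle and that of a tree as the scale decreases. The chaining method of \cite{BR22} copes with this, but loses powers of $\log(1/r)$.

We use instead that the ends of the sticks behave like independent samples of the mass measure. The $j$-th moment of the volume of a ball is then the probability that the first $j$ sticks end in it, which can be bounded by a product over the cycles. Lower bounds on a volume follow from counting the sticks that end in the ball during a bounded time interval.

The main difficulty is to produce balls of exceptionally large volume. We do this only at some ``balanced'' scales, which exist in every long enough range. At such a scale, we force the number of sticks inside the ball to double repeatedly while keeping the radius under control.

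\paragraph{Plan of the paper:} Section \ref{Model} gives the definitions and the theorems, and Section \ref{Tools} collects the tools. Section \ref{Tails} bounds the tails of the volume of a ball, and Section \ref{Exceptional} finds radii at which these bounds are attained. Section \ref{MeasureSec} treats the Hausdorff and packing measures. Sections \ref{ModuliSec} and \ref{GFFSec}, on the moduli and on the Gaussian free field, depend only on Section \ref{Tools}.

Throughout, $c,C>0$ are universal constants which may change from line to line, and $K$ is a universal constant chosen large enough. The thresholds hidden in ``small enough'' and ``large enough'' may depend on the parameter and, in almost sure statements, on the realisation.

\section{Model and main results}\label{Model}
\subsection{The plane ICRT}
Fix nonnegative numbers $\Theta=(\theta_i)_{i\geq0}$ with $\sum_{i\geq 0}\theta_i^2=1$ and $\theta_1\geq\theta_2\geq\dots$ Sums $\sum_i$ run over the $i\geq1$ with $\theta_i>0$. The \emph{finite case} is the case where $\theta_0=0$ and $\sum_i\theta_i<\infty$. Let $\LL:=\R^+\times[0,1]$ and $\LL_t:=[0,t]\times[0,1]$.

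\begin{algorithm}\emph{The plane ICRT (\cite{AP,CP}, in the form of \cite{BR20,BR22}).}
\begin{compactitem}
\item[--] Take $X_i$ exponential of rate $\theta_i$ and $U_i$ uniform in $[0,1]$, all independent. Set $\mu:=\theta_0^2dx+\sum_i\theta_i\delta_{X_i}$.
\item[--] Set $\hmu:=\mu\otimes du$ on $\LL$. Let $\hmu_t$ be its restriction to $\LL_t$, and $\p_t:=\hmu_t/\mu[0,t]$.
\item[--] Given these variables, let $(Y_i,\gamma_i)_{i\geq1}$, with $Y_1<Y_2<\dots$, be a Poisson process of intensity $dt\,\hmu_t(d\gamma)$. Write $\gamma_i=(Z_i,U_i')$, $Y_0=0$, $\gamma_0=(0,0)$.
\item[--] Start from $[0,Y_1]$ and attach each segment $(Y_i,Y_{i+1}]$ by its left end at $Z_i$. The ICRT $(\T,d_\T)$ is the completion of the resulting tree, rooted at $0$.
\end{compactitem}
\end{algorithm}
The $Y_i$ are the \emph{cuts}. \emph{Stick} $i\geq0$ is the set $(Y_i,Y_{i+1}]\times[0,1]$. It is \emph{glued} at $\gamma_i$, and its \emph{mass} is $\mu(Y_i,Y_{i+1}]$. We set $y_i:=(Y_i,0)$, so $y_0$ is the root and the \emph{leaf} $y_{i+1}$ is the end of stick $i$. Finally let
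\[ m(t):=\E[\mu[0,t]]=\theta_0^2t+\sum_i\theta_i(1-e^{-\theta_it}),\qquad \psi(t):=t\,m(t).\]
The function $m$ is increasing and concave.

\subsection{The looptree and its mass measure}
The angle $U_x(\beta)$ of $\beta=(x',u')\in\LL$ at $x\in\R^+$ is $u'$ if $x'=x$, and is $0$ if $x$ is not an ancestor of $x'$. Otherwise, consider how the path from $x$ to $x'$ starts. If it enters a segment $(Y_i,Y_{i+1}]$ attached at $Z_i=x$, the angle is $U_i'$. If it continues along the segment containing $x$, the angle is $U_i$ when $x=X_i$, and $1/2$ when $x$ is not an atom of $\mu$.

Let $\|u\|$ be the distance from $u$ to $\mathbb Z$. For $\alpha=(x,u)$ and $\beta=(x',u')$, set
\[ d(\alpha,\beta):=\frac{\theta_0^2}4d_\T(x,x')+\sum_i\theta_i\|U_{X_i}(\alpha)-U_{X_i}(\beta)\|.\]
The \emph{looptree} $\L$ is obtained from $(\LL,d)$ by identifying points at distance $0$ and completing. It is a.s.\ compact \cite[Theorem 2.1, Proposition 2.2]{BR22}. We use the same notation for points and measures on $\LL$ and for their images in $\L$. Balls $B(x,r)$ are open.

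Write $\alpha\preceq\beta$ if, at the last common ancestor of $x$ and $x'$, the angle of $\alpha$ is smaller than that of $\beta$, or if the angles are equal and this ancestor is $x$. This total order is the \emph{contour order}. Almost surely, $\tau_t(\alpha):=\p_t\{\beta:\beta\preceq\alpha\}$ has a limit $\tau(\alpha)$ as $t\to\infty$ for every $\alpha\in\LL$, and there is a unique continuous $\Cont:[0,1]\to\L$ with $\Cont(\tau(\alpha))=\alpha$ on $\LL$ \cite[Lemma 5.10, Theorem 2.8]{BR22}. This is the \emph{contour path}. It is onto, since its image is compact and contains $\LL$. The \emph{mass measure} $\p$ is the image of the Lebesgue measure by $\Cont$.

\subsection{Hausdorff and packing measures}
For an increasing function $f$ with $f(0)=0$, the Hausdorff measure $\Ha^f(A)$ is the limit as $\delta\to0$ of the infimum of $\sum_k f(\diam A_k)$ over the covers of $A$ by sets of diameter at most $\delta$. A \emph{$\delta$-packing} of $A$ is a family $(x_k,r_k)$ with $x_k\in A$, $0<r_k\leq\delta$, and $d(x_k,x_l)>r_k+r_l$ for $k\neq l$. The premeasure $\Pa_0^f(A)$ is the limit as $\delta\to0$ of the supremum of $\sum_k f(r_k)$ over $\delta$-packings. The packing measure $\Pa^f(A)$ is the infimum of $\sum_k\Pa^f_0(A_k)$ over countable covers of $A$.

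For $r,s>0$, let
\begin{gather*}
a(r):=\theta_0^2+\sum_i\theta_i(\theta_i\wedge r),\qquad b(r):=\theta_0^2+\sum_i(\theta_i\wedge r)^2,\\
v(r):=\frac{r^2}{a(r)},\qquad v_s(r):=s\,v(r/s),\qquad \kappa(r):=\frac{b(r)}{a(r)}\leq1,\qquad z(r):=2+\log\frac1{\kappa(r)}.
\end{gather*}
One should think of $v(r)$ as the typical volume of a ball of radius $r$, and of $\kappa(r)$ as a measure of how much the looptree branches at this scale. With $\ell(r):=\log\log(1/r)$, our gauges are
\[ g(r):=v(r)\Big(1+\frac{\ell(r)}{z(r)}\Big),\qquad h(r):=v_{\ell(r)}(r),\qquad h_*(r):=v_{\log(1/r)}(r).\]

\begin{theorem}\label{Main}
For every $\Theta$ there are deterministic constants $c_H,c_P$ such that almost surely, on the Borel sets of $\L$,
\[ \Ha^g=c_H\,\p\qquad\text{and}\qquad \Pa^h=c_P\,\p.\]
These constants are bounded away from $0$ and $\infty$, uniformly in $\Theta$.
\end{theorem}

\begin{theorem}\label{LIL}
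For every $\Theta$ there are deterministic constants $k_H,k_P$, bounded away from $0$ and $\infty$ uniformly in $\Theta$, such that almost surely, for $\p$-almost every $x$,
\[ \limsup_{r\to0}\frac{\p(B(x,r))}{g(r)}=k_H\qquad\text{and}\qquad\liminf_{r\to0}\frac{\p(B(x,r))}{h(r)}=k_P.\]
\end{theorem}

\begin{remarks}
$\bullet$ If $\theta_0>0$, then $g\asymp r^2\ell$ and $h\asymp r^2/\ell$. If $\theta_0=0$ and $\theta_i\asymp i^{-1/\alpha}$ with $1<\alpha<2$, then $g\asymp r^\alpha\ell$ and $h\asymp r^\alpha\ell^{1-\alpha}$.
\\ $\bullet$ The factor $z$ cannot be dropped. If $\theta_0=0$ and $\theta_i\asymp1/i$, then $g\asymp h\asymp r/\log(1/r)$, and no iterated logarithm appears.
\\ $\bullet$ All three gauges equal $r^{1+o(1)}/m(1/r)$, which gives back the exponents of \cite[Theorem 2.3]{BR22}. We do not compute the constants.
\end{remarks}

\subsection{The Gaussian free field on the ICRT}
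Let $\Brown$ be an independent Brownian motion. Define $\GFF=\Brown$ on $[0,Y_1]$, and $\GFF(x):=\GFF(Z_i)+\Brown(x)-\Brown(Y_i)$ for $x\in(Y_i,Y_{i+1}]$, $i\geq1$.

\begin{theorem}\label{GFFThm}
The field $\GFF$ almost surely has a continuous extension to $\T$ if and only if
\begin{equation}\label{Test}\int^\infty\frac{dt}{t\sqrt{m(t)}}<\infty.\end{equation}
If \eqref{Test} fails, then a.s.\ $\GFF$ is unbounded on every neighbourhood of some point of $\T$, and, outside the finite case, on every nonempty open set.
\end{theorem}
The sufficiency of \eqref{Test} is \cite[Theorem 2.4]{BR22}. We prove the rest.

\subsection{The contour path, the fennec, and the snake}
Let $(\Brown_i)$ be independent standard Brownian bridges, independent of the rest. The \emph{fennec} is defined at $\alpha=(x,u)$ by
\[ \Fen(\alpha):=\frac{\theta_0}{\sqrt6}\GFF(x)+\sum_i\sqrt{\theta_i}\,\Brown_i(U_{X_i}(\alpha)).\]
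It extends continuously to $\L$. Given the plane ICRT it is a centered Gaussian process with $\Var(\Fen(\alpha)-\Fen(\beta))\leq d(\alpha,\beta)$ \cite[Theorem 2.5, Proposition 2.6]{BR22}. The \emph{snake} is $\Snake:=\Fen\circ\Cont$.

\begin{theorem}\label{Moduli}
There are universal $c,C>0$ such that a.s., for every $r$ small enough, the three ratios
\[ \sup_{|x-x'|\leq h_*(r)}\frac{d(\Cont(x),\Cont(x'))}{r},\qquad \sup_{d(\alpha,\beta)\leq r}\frac{|\Fen(\alpha)-\Fen(\beta)|}{\sqrt{r\log(1/r)}},\qquad \sup_{|x-x'|\leq h_*(r)}\frac{|\Snake(x)-\Snake(x')|}{\sqrt{r\log(1/r)}}\]
lie in $[c,C]$.
\end{theorem}
\begin{remark} If $\theta_0=0$ and $\theta_i\asymp i^{-1/\alpha}$ with $1<\alpha<2$, the modulus of the snake is of order $\e^{1/(2\alpha)}\log(1/\e)^{1-1/(2\alpha)}$. If $\theta_0>0$, the same holds with $\alpha=2$. The upper bound for the fennec is a routine Gaussian estimate; see \cite{CMR} for such methods on stable looptrees.
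\end{remark}

\section{Recalls from \cite{BR22}, and first tools}\label{Tools}
\subsection{Recalls and notation}
The following facts are Lemma 3.1, Lemmas 5.3(d) and 5.9, Proposition 6.2 with Theorem 2.10, and Proposition 7.4 of \cite{BR22}.
\begin{lemma}\label{Recall}
\begin{compactitem}
\item[(a)] A.s.\ $\mu[0,t]\sim m(t)$ as $t\to\infty$, and $\mu(Y_{i-1},Y_i]\leq\log^2(Y_i)/Y_i$ for $i$ large enough.
\item[(b)] A.s., whenever $\mu[0,t]>0$, the image of $\p_t$ by $\tau_t$ is the Lebesgue measure on $[0,1]$, and $d(\alpha,\beta)\leq\mu[0,t]\,|\tau_t(\alpha)-\tau_t(\beta)|$ for $\alpha,\beta\in\LL_t$.
\item[(c)] Let $\Cont_t$ be the continuous path with $\Cont_t(\tau_t(\alpha))=\alpha$ on $\LL_t$. A.s.\ $\Cont_{Y_j}\to\Cont$ uniformly, and $\Cont$ is H\"older continuous with every exponent below $1/2$.
\item[(d)] The joint law of the $d_\T(Y_i,Y_j)$ and the $\1_{X_k\in\llbracket Y_i,Y_j\rrbracket}$, $i,j\geq0$, $k\geq1$, is invariant under permutations of $(Y_i)_{i\geq0}$. Here $\llbracket Y_i,Y_j\rrbracket$ is the path in $\T$.
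\end{compactitem}
\end{lemma}
By (b) and (c), a.s.\ $\p_{Y_j}\to\p$ weakly, and
\begin{equation}\label{Length}\hmu_t(B(y_0,r))\geq r\wedge\mu[0,t].\end{equation}
By (c), a.s.\ for $r$ small enough,
\begin{equation}\label{Rough}|x-x'|\leq r^3\ \Longrightarrow\ d(\Cont(x),\Cont(x'))<r,\end{equation}
so every ball of radius $r$ has $\p$-measure at least $r^3$.

Let $\Lambda:=\frac{\theta_0^2}4dx+\sum_i\theta_i\|U_i\|\delta_{X_i}$, so that $\Lambda\leq\mu$. The definitions give, for $\beta\in\LL_{Y_i}$ and $\alpha=(x,u)$ in stick $i$,
\begin{equation}\label{Add} d(\beta,\alpha)=d(\beta,\gamma_i)+\Lambda(Y_i,x)+\mu\{x\}\|u\|,\qquad\text{and if $i\geq1$,}\quad \beta\preceq\alpha\iff\beta\preceq\gamma_i.\end{equation}
Let $\G$ be the $\sigma$-field generated by all the $X_i,U_i,Y_i$, and let $\F_j:=\G\vee\sigma(\gamma_i,i<j)$. Given $\G$, the $\gamma_i$ are independent with laws $\p_{Y_i}$. We write
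\[ V(r):=\p(B(y_0,r)).\]

\begin{lemma}\label{Gauge} Let $r,s>0$.
\begin{compactitem}
\item[(a)] $v_s(r)\leq r/m(s/r)\leq2v_s(r)$. In particular $m(t)\geq1/2$ for $t\geq1$.
\item[(b)] $v_s/\lambda\leq v_{\lambda s}\leq v_s$ for $\lambda\geq1$, and $r^2\leq v(r)\leq r$ for $r\leq1$.
\item[(c)] $s\,a(r/s)\leq a(r)+s\,b(r)$, that is, $v_s(r)\geq v(r)/(1+s\kappa(r))$.
\item[(d)] Near $0$, each $f\in\{v,g,h,h_*\}$ is continuous, increasing, tends to $0$ at $0$, and satisfies $f(\eta r)\geq\eta^3f(r)$ for $\eta\leq1$. Also $h_*(\eta r)\leq\eta h_*(r)$.
\end{compactitem}
\end{lemma}
\begin{proof}
Part (a) follows from $(x\wedge1)/2\leq1-e^{-x}\leq x\wedge1$ and $a(1)=1$. Parts (b) and (c) follow from $s\,a(r/s)=s\theta_0^2+\sum_i\theta_i(s\theta_i\wedge r)$. For (d), write $Df:=rf'/f$. Almost everywhere $Da\in[0,1]$ and $Db\in[0,2]$. Hence $Dv\in[1,2]$ and, since $z\geq2$, $Dz\in[-1,1/2]$. Both $D\ell$ and $D\log(1/r)$ are negative and tend to $0$. So near $0$ we have $Dg\in[1/4,3]$ and $Dh,Dh_*\in[1,3]$.
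\end{proof}

\subsection{The leaves as a sample}
The next lemma extends the rebranching principle of \cite[Section 7.3]{BR22}. Marked spaces are equipped with the Gromov--Hausdorff--Prokhorov topology.
\begin{lemma}\label{Sample}
\begin{compactitem}
\item[(a)] The $\tau(y_j)$, $j\geq1$, are independent and uniform in $[0,1]$. The law of $(\tau(y_i),d(y_i,y_j))_{i,j\geq1}$ is invariant under finite permutations of the leaves.
\item[(b)] For each $k$, $(\L,\p,y_0,\dots,y_k)$ has the law of $(\L,\p)$ marked by $k+1$ independent samples of $\p$.
\end{compactitem}
\end{lemma}
\begin{proof}
Condition on all the $X_i,Y_i,Z_i$. The angle at $X_k$ is constant on each component of $\T\setminus\{X_k\}$. It is $0$ on the component of the root, and its other values are independent and uniform. At any other branch point, a fair coin orders the two subtrees. All these choices are independent. By Lemma \ref{Recall}(d), the joint law of the distances and of the order of the $y_i$ is therefore invariant under finite permutations fixing $y_0$. Rotating all the angles at each $X_k$ by an independent uniform variable preserves the distances and removes the special role of the root. So the law of $(d(y_i,y_j))_{i,j\geq0}$ is invariant under all finite permutations.

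An exchangeable total order on $\N$ has the law of the order of independent uniform variables. Hence the limits $\lim_n\frac1n\#\{i\leq n:y_i\preceq y_j\}$, $j\geq1$, are independent and uniform. For $i\geq j$, \eqref{Add} gives $\proba(y_{i+1}\preceq y_j|\F_i)=\tau_{Y_i}(y_j)$, which tends to $\tau(y_j)$. By the law of large numbers for martingales, the limits above are the $\tau(y_j)$. This proves (a).

Since $y_j=\Cont(\tau(y_j))$, the leaves are dense and their empirical measure converges to $\p$. So the marked space is a function of $(d(y_i,y_j))_{i,j\geq0}$, and a finite permutation changes only the marks. To get (b), average a bounded continuous function of the marked space over all choices of $k+1$ distinct marks among $y_0,\dots,y_n$, and let $n\to\infty$.
\end{proof}

\subsection{From the mass of the sticks to the mass measure}
For $A\subset\LL$, let $A^\uparrow$ be the smallest set which contains $A$ and contains stick $i\geq1$ whenever it contains $\gamma_i$. Let $R_j(A):=\p_{Y_j}(A^\uparrow)$. This is the urn of \cite[Section 5]{BR20}.
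\begin{lemma}\label{Urn}
Let $k\geq1$ be $\G$-measurable, and let $A\subset\LL_{Y_k}$ be $\F_k$-measurable. Then $(R_j(A))_{j\geq k}$ is a bounded martingale, and its limit satisfies
\[\Var(R_\infty(A)|\F_k)\leq R_k(A)\,\sup_{j\geq k}\mu(Y_j,Y_{j+1}]\,/\,\mu[0,Y_k].\]
\end{lemma}
\begin{proof}
With $M_j=\mu[0,Y_j]$, we have $R_{j+1}-R_j=\frac{M_{j+1}-M_j}{M_{j+1}}(\1_{\gamma_j\in A^\uparrow}-R_j)$, and $\proba(\gamma_j\in A^\uparrow|\F_j)=R_j$. Sum the variances, using $\sum_{j\geq k}(M_{j+1}-M_j)/M_{j+1}^2\leq1/M_k$.
\end{proof}

Call $t$ \emph{regular} if $\mu[0,t]\geq m(t)/2$, $\mu[0,2t]\leq3m(t)$, there are at least $\psi(t)/4$ cuts in $(t,2t]$, and there are at most $8\psi(t)$ cuts in $(0,2t]$. This event belongs to $\G$.
\begin{lemma}\label{Regular} Each $t>0$ is regular with probability at least $1-Ce^{-c\psi(t)}$.\end{lemma}
\begin{proof}
We have $m(t)-\mu[0,t]=\sum_i\theta_i(\1_{X_i>t}-e^{-\theta_it})$. So for $|\lambda|\leq t/2$, by concavity of $m$,
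\[\log\E\big[e^{\lambda(m(t)-\mu[0,t])}\big]\leq\sum_ie^{-\theta_it}(e^{\lambda\theta_i}-1-\lambda\theta_i)\leq\frac{\lambda^2}2m'(t/2)\leq\frac{\lambda^2m(t)}t.\]
Taking $\lambda=\pm t/4$ gives $\proba(|\mu[0,t]-m(t)|\geq m(t)/2)\leq2e^{-\psi(t)/16}$. Apply this at $t$ and $2t$, with $m(2t)\leq2m(t)$. Given $\mu$ satisfying the first two conditions, the two numbers of cuts are Poisson, with means at least $\psi(t)/2$ and at most $6\psi(t)$. Chernoff's bound concludes.
\end{proof}

\begin{lemma}\label{Count}
Let $t\geq40$ and $0<M\leq1$. Let $S\subset\LL_t$ be determined by $\G$ and the $\gamma_i$ with $Y_i\leq t$. Let $I\subset\N$ and $Q\in[0,1]$ be random, and assume that:
\begin{compactitem}
\item $i+1\in I$ whenever $Y_i>t$, $\gamma_i\in S$, and stick $i$ has mass at most $30/t$;
\item for each $N$, given $Q$, $\#(I\cap[1,N])$ is stochastically dominated by a $\mathrm{Binomial}(N,Q)$ variable.
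\end{compactitem}
Then $\proba(\hmu(S)\geq M,\ Q\leq cM/m(t))\leq Ce^{-cMt}$. In particular, if $r\geq30/t$,
\begin{equation}\label{Transfer}\proba\big(\hmu_t(B(y_0,r))\geq M,\ V(2r)\leq cM/m(t)\big)\leq Ce^{-cMt}.\end{equation}
\end{lemma}
\begin{proof}
Since $\psi(t)\geq t/2\geq Mt/2$, by Lemma \ref{Regular} we may assume that $t$ is regular. At least $\psi(t)/4-1$ sticks start and end in $(t,2t]$. Their total mass is at most $3m(t)$, so at most $\psi(t)/10$ of them have mass above $30/t$. As $\psi(t)\geq20$, at least $\psi(t)/10$ remain.

Condition on $\G$ and the $\gamma_i$ with $Y_i\leq t$. If $\hmu(S)\geq M$, the remaining sticks are glued in $S$ independently, each with probability at least $M/(3m(t))$. So, outside an event of probability $e^{-cMt}$, we have $\#(I\cap[1,N])\geq Mt/60$ for $N=\lfloor8\psi(t)\rfloor$. On the other hand, $Q\leq M/(1000\,m(t))$ implies $NQ\leq Mt/120$. Given such a $Q$, the same inequality has probability at most $e^{-cMt}$.

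For \eqref{Transfer}, take $S=B(y_0,r)\cap\LL_t$, $I=\{j\geq1:y_j\in B(y_0,2r)\}$ and $Q=V(2r)$. The assumptions hold by \eqref{Add} and Lemma \ref{Sample}(b).
\end{proof}

\section{Tails of the volume of a ball}\label{Tails}
\subsection{The lower tail}
\begin{proposition}\label{Lower} For $r\leq1$ and $s\geq1$, $\proba(V(r)\leq c\,v_s(r))\leq Ce^{-cs}$.\end{proposition}
\begin{proof}
We may assume $s\geq60$. Let $t=s/r$. If $t$ is regular, \eqref{Length} gives $\hmu_t(B(y_0,r/2))\geq r/4$. Apply Lemma \ref{Regular}, then \eqref{Transfer} with radius $r/2$ and $M=r/4$, and Lemma \ref{Gauge}(a).
\end{proof}

\begin{corollary}\label{Uniform} A.s., for $r$ small enough and every $x\in\L$, $\p(B(x,r))\geq c\,h_*(r)\geq c\,v(r)/\log(1/r)$.\end{corollary}
\begin{proof}
Let $r=e^{-n}$. By Lemma \ref{Sample}(b) and Proposition \ref{Lower} with $s=Kn$, the set $\{x:\p(B(x,r))\leq c\,h_*(r)\}$ has expected measure at most $Cr^4$. By the Borel--Cantelli lemma, its measure is less than $r^3$ for $n$ large enough. By \eqref{Rough} it then contains no ball of radius $r$. So every ball of radius $2r$ has measure at least $c\,h_*(r)$. Lemma \ref{Gauge}(d) extends this to all small radii.
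\end{proof}

\subsection{The moments}
\begin{proposition}\label{Moments} For every $r>0$ and every integer $j\geq1$,
\[\E[V(r/2)^j]^{1/j}\leq C\,v(r)\Big(1+\frac j{z(r)}\Big).\]
\end{proposition}
\begin{proof}
Write $a,b,v,z$ for the values at $r$. By Lemma \ref{Sample}(b), $\E[V(r/2)^j]$ is the probability that $y_1,\dots,y_j\in B(y_0,r/2)$. On this event, \eqref{Add} shows that $\Lambda[0,Y_j]\leq jr/2$, and that $\gamma_1,\dots,\gamma_{j-1}$ lie in $G:=\{(x,u):\mu\{x\}\|u\|<r/2\}$. Let
\[ W(t):=\hmu_t(G)=\theta_0^2t+\sum_i(\theta_i\wedge r)\1_{X_i\leq t}.\]
Given the $X_i$ and the $U_i$, the probability that $Y_j\in dt$ and $\gamma_1,\dots,\gamma_{j-1}\in G$ is
\[\frac1{(j-1)!}\Big(\int_0^tW(s)ds\Big)^{j-1}e^{-\int_0^t\mu[0,s]ds}\,\mu[0,t]\,dt.\]
Set $w:=j\wedge\log(1+a/(6b))$. We use the three bounds
\[\int_0^tW\leq tW(t),\qquad \frac{W^{j-1}}{(j-1)!}\leq\Big(\frac rw\Big)^{j-1}e^{wW/r},\qquad \1_{\Lambda[0,t]\leq jr/2}\leq e^{j-2\Lambda[0,t]/r}.\]
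With $\mathcal E_t:=\exp\big(wW(t)/r-2\Lambda[0,t]/r-\int_0^t\mu[0,s]ds\big)$, they give
\begin{equation}\label{MomInt}\E[V(r/2)^j]\leq e^j\Big(\frac rw\Big)^{j-1}\int_0^\infty t^{j-1}\,\E\big[\mu[0,t]\,\mathcal E_t\big]\,dt.\end{equation}

The variable $\mathcal E_t$ is a product of a deterministic factor and of independent factors, one for each cycle $i$. Put $x_i:=\theta_i/r$,
\[\phi_i:=\E[e^{-2x_i\|U_i\|}]=\frac{1-e^{-x_i}}{x_i},\qquad q_i:=e^{w(x_i\wedge1)}\phi_i.\]
The factor of cycle $i$ has mean
\[ e^{-\theta_it}+q_i\int_0^t\theta_ie^{-\theta_is}e^{-\theta_i(t-s)}ds=e^{-\theta_it}(1+\theta_itq_i)\leq e^{-\theta_it(1-q_i)}.\]
Multiplied by $\theta_i\1_{X_i\leq t}$, it has mean $\theta_i^2tq_ie^{-\theta_it}$. Hence, by Fatou's lemma,
\[\E\big[\mu[0,t]\,\mathcal E_t\big]\leq t\Big(\theta_0^2+\sum_i\theta_i^2q_i\Big)e^{-t\Gamma},\qquad \Gamma:=\frac{\theta_0^2}r\Big(\frac12-w\Big)+\sum_i\theta_i(1-q_i).\]
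Now $\theta_i\phi_i\leq\theta_i\wedge r$, $1-\phi_i\geq(x_i\wedge1)/e$, and $e^{w(x_i\wedge1)}-1\leq(x_i\wedge1)(e^w-1)$. Therefore
\[\theta_0^2+\sum_i\theta_i^2q_i\leq e^wa,\qquad \Gamma\geq\frac a{er}-\frac{(e^w-1)b}r\geq\frac a{6r}.\]
So \eqref{MomInt} is at most $6we^{j+w}j!\,(6v/w)^j$. Since $c(j\wedge z)\leq w\leq j$, the result follows.
\end{proof}
Take $j=\lceil\ell(r)\rceil$. Markov's inequality gives $\proba(V(r/2)>Cg(r))\leq\log(1/r)^{-2}$. This is summable along $r=e^{-n}$, so almost surely
\begin{equation}\label{UpperLIL}\limsup_{r\to0}V(r)/g(r)\leq C.\end{equation}

\section{Exceptional radii}\label{Exceptional}
\subsection{Radii of large volume}
\begin{proposition}\label{Large} There is a universal $c_1>0$ such that for $n$ large enough,
\[\proba\big(\forall r\in[e^{-n},e^{-n/2}]:\ V(r)\leq c_1g(r)\big)\leq n^{-4}.\]
\end{proposition}
Call $r$ \emph{balanced} if $\kappa(16r)\leq2\kappa(r)$ and $\kappa(r/16)\leq2\kappa(r)$. In the next two lemmas, $r\leq1/40$ is balanced, $t:=1/r$, and $a,b,\kappa,z$ are evaluated at $r$. For a small universal constant $c_0\leq1/16$, call stick $i$ \emph{heavy} if $Y_i\in(t,2t]$ and $\mu(Y_i,Y_{i+1}\wedge2t]\geq c_0r$. Let $\mathcal A_r\in\G$ be the event that $t$ is regular, $\mu[0,Y_1]\geq r$, and there are at least $c_0\kappa\psi(t)$ heavy sticks.

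\begin{lemma}\label{Heavy} If $c_0$ is small enough, then $\proba(\mathcal A_r)\geq1-Cr/\kappa$.\end{lemma}
\begin{proof}
Consider the contributions to $b$ of the large and the small cycles,
\[ b_+:=r^2\#\{i\geq1:\theta_i\geq16r\},\qquad b_-:=\theta_0^2+\sum_i\theta_i^2\1_{\theta_i\leq r/16}.\]
We have $256\,b_+\leq b(16r)\leq2\kappa\,a(16r)\leq32\,b$. By Lemma \ref{Gauge}(c), $b_-\leq b(r/16)\leq2\kappa\,a(r/16)\leq2\kappa(b+a/16)$. Thus
\begin{equation}\label{Split} b_+\leq b/8,\qquad b_-\leq(2\kappa+1/8)\,b.\end{equation}

Let $N=\lceil\psi(t)\rceil$. Split $(t,2t]$ into consecutive intervals $I_1,\dots,I_{2N}$ of equal length $\delta$. Then $1/(4m(t))\leq\delta\leq1/(2m(t))$, and so $\delta\geq r/(4a)$. If $I$ is one of these intervals and $\theta_i<16r$, then $\proba(X_i\in I)\geq e^{-32}\theta_i\delta$. We claim that
\begin{equation}\label{OneInt}\proba(\mu(I)\geq cr)\geq c\kappa.\end{equation}
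If $\kappa\leq1/8$, then by \eqref{Split} at least $b/(2r^2)$ indices satisfy $r/16<\theta_i<16r$. Each of them has $X_i\in I$ with probability at least $cr^2/a$, independently, and \eqref{OneInt} follows. If $\kappa>1/8$, let
\[\zeta:=\theta_0^2\delta+\sum_i(\theta_i\wedge r)\1_{\theta_i<16r,\,X_i\in I}\leq\mu(I).\]
Then $\E[\zeta]\geq e^{-32}\delta(b-b_+)\geq cr$ and $\Var\zeta\leq r\E[\zeta]$. The Paley--Zygmund inequality gives \eqref{OneInt}.

For disjoint intervals $I,I'$, the events in \eqref{OneInt} are negatively correlated. Indeed, the first is increasing in the independent indicators $\1_{X_i\in I}$, while the conditional probability of the second is decreasing in them, so Harris's inequality applies. By Chebyshev's inequality, outside probability $C/(\kappa\psi(t))$, at least $c\kappa\psi(t)$ indices $k$ satisfy $\mu(I_{2k})\geq cr$.

Condition on such a $\mu$, with $\mu[0,t]\geq m(t)/2$ and $\mu[0,2t]\leq3m(t)$. For each of these $k$, independently and with probability at least $c$, there is a cut in $I_{2k-1}$ and none in $I_{2k}$. The stick starting at the last cut of $I_{2k-1}$ is then heavy, and these sticks are distinct. Apply Chebyshev's inequality again, then Lemma \ref{Regular} and $\psi(t)\geq1/(2r)$. Finally, by Proposition \ref{Moments},
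\[\proba(\mu[0,Y_1]<r)\leq\proba(d(y_0,y_1)<r)=\E[V(r)]\leq Cr.\qedhere\]
\end{proof}

\begin{lemma}\label{Growth}
There is a universal $C_0\geq1$ with the following property. Let $J\geq1$ be an integer with $2^{J+1}\leq c_0\kappa\psi(t)$. Given $\G$, on $\mathcal A_r$, there is an event of probability at least $\exp(-C_0z2^J)$, depending only on the $\gamma_i$ with $Y_i\in(t,2t]$, on which $\hmu_{2t}(B(y_0,r))\geq2^Jc_0r$.
\end{lemma}
\begin{proof}
Let $\rho=c_0r$. Suppose that stick $i$ is heavy or that $i=0$. For $\eta\leq\rho$, let $A_i(\eta)$ be the set of $(x,u)$ in stick $i$ with $\mu(Y_i,x)+\mu\{x\}u<\eta$. It has $\hmu$-measure $\eta$, and by \eqref{Add} it lies within distance $\eta$ of $\gamma_i$. For a heavy stick it is contained in $\LL_{2t}$.

List the heavy sticks by increasing index, and form $2^{J+1}$ consecutive groups of size $q:=\lfloor2^{-J-1}c_0\kappa\psi(t)\rfloor\geq1$. We run rounds $k=0,\dots,J-1$. Round $k$ starts with $2^k$ selected sticks; for $k=0$ this is stick $0$. Let $S_k$ be the union of the sets $A_i(2^{k-J}\rho)$ over these sticks. The round succeeds if each of the next $2^{k+1}$ unused groups contains a stick glued in $S_k$. In that case we select the first such stick of each group for the next round.

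Given that the previous rounds succeeded, the groups of round $k$ succeed independently, each with probability at least
\[1-\exp\Big(-\frac{q\,2^{2k-J}\rho}{3m(t)}\Big)\geq c\kappa4^{k-J}.\]
So all rounds succeed with probability at least
\[\exp\Big(-\sum_{k<J}2^{k+1}\Big(\log\frac1{c\kappa}+(J-k)\log4\Big)\Big)\geq\exp(-C_0z2^J).\]
The $2^J$ sticks selected last are then glued within distance $\sum_{k<J}2^{k-J}\rho<\rho$ of the root. Their sets $A_i(\rho)$ are disjoint and lie in $B(y_0,r)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Large}]
Let $\delta:=1/(9C_0)$. For $r\in[e^{-n},e^{-n/2}]$ we have $\ell(r)\leq\log n$.

\emph{Case 1: some $r$ in this range has $\kappa(r)\leq n^{-\delta}$.} Then $g(r)\leq(1+1/\delta)v(r)$. For $s=K\log n$ and $n$ large, Lemma \ref{Gauge}(c) gives $v_s(r)\geq v(r)/2$. Proposition \ref{Lower} concludes.

\emph{Case 2: $\kappa>n^{-\delta}$ on the whole range.} Pick $\lceil\sqrt n\rceil$ points in $[n^5e^{-n},n^{-5}e^{-n/2}]$ with consecutive ratios at least $n^9$. From each of them, multiply or divide by $16$ as long as this more than doubles $\kappa$. Since $\kappa\leq1$, we stop after at most $\log_2n$ moves, at a balanced scale within a factor $n^4$ of the starting point. We obtain a set $\mathcal R\subset[e^{-n},e^{-n/2}/2]$ of $\lceil\sqrt n\rceil$ balanced scales whose windows $(1/r,2/r]$ are disjoint.

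For $r\in\mathcal R$, define the integer $J$ by $2^J\leq\log n/(4C_0z(r))<2^{J+1}$, and let $M_r:=2^Jc_0r$. Since $z(r)\leq2+\delta\log n$, for $n$ large we have $J\geq1$, $M_r\leq1$, and Lemma \ref{Growth} applies. By Lemma \ref{Heavy}, all the events $\mathcal A_r$ hold outside probability $Cn^2e^{-n/2}$. Given $\G$, the events of Lemma \ref{Growth} are then independent, and each has probability at least $n^{-1/4}$. So, outside probability $Cn^2e^{-n/2}+e^{-n^{1/4}}$, some $r\in\mathcal R$ satisfies $\hmu_{2/r}(B(y_0,r))\geq M_r$.

For each $r\in\mathcal R$, apply \eqref{Transfer} at time $t'=Kz(r)/r$. Since $M_rt'\geq cK\log n$, the error is at most $n^{-5}$. Note that $z\kappa\leq2$. So by Lemma \ref{Gauge}(a),(c), with probability at least $1-n^{-4}$, some $r\in\mathcal R$ satisfies
\[ V(2r)>\frac{cM_r}{m(t')}\geq c\,2^Jv_{Kz(r)}(r)\geq\frac{c\,2^Jv(r)}{1+2K}.\]
As $g(2r)\leq8g(r)\leq C2^Jv(r)$, this finishes the proof.
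\end{proof}

\subsection{Radii of small volume}
The gauge $h$ has the form of the Fristedt--Pruitt lower function of a subordinator \cite{FP}. In our setting it is attained when no stick is glued in the ball before a time of order $\ell(r)/r$.
\begin{proposition}\label{Small} With probability at least $1/2$, $\liminf_{r\to0}V(r)/h(r)\leq C$.\end{proposition}
\begin{proof}
Let $S_r:=\{(x,u):\Lambda[0,x)<r,\ \mu\{x\}\|u\|<r\}$ and $A_r:=S_r\cap\LL_{Y_1}$. By \eqref{Add}, $B(y_0,r)\cap\LL\subset A_r^\uparrow$. Since $\p_{Y_j}\to\p$, we get $V(r)\leq R_\infty(A_r)$. Writing $\chi_i:=\1_{\Lambda[0,X_i)<r}$, we have
\[\hmu(S_r)\leq4r+\sum_i(\theta_i\wedge2r)\chi_i,\qquad\sum_i(\theta_i\wedge2r)\|U_i\|\chi_i\leq\sum_i(\theta_i\|U_i\|\wedge r)\chi_i\leq2r.\]
As $\chi_i$ is independent of $U_i$ and $\E\|U_i\|=1/4$, it follows that $\E[\hmu(S_r)]\leq12r$.

Let $r_n:=e^{-n^2}$, $t_n:=\log n/(24r_n)$, and $D_n:=\{\hmu(S_{r_n})\leq24r_n\}$, so $\proba(D_n)\geq1/2$. Then $\sum_n\1_{D_n}/n=\infty$ with probability at least $1/2$. Indeed, otherwise the sum would be bounded on an event $E$ with $\proba(E)>1/2$, while $\sum_n\proba(E\cap D_n)/n=\infty$.

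Given the $X_i$ and the $U_i$, the events ``no stick with $Y_i\in(t_{n-1},t_n]$ is glued in $S_{r_n}$'' are independent, and on $D_n$ the $n$-th has probability at least $1/n$. The expected number of sticks with $0<Y_i\leq t_{n-1}$ glued in $S_{r_n}$ is at most $12r_nt_{n-1}$, which is summable. So, with probability at least $1/2$, for infinitely many $n$ the event $D_n$ holds and no stick with $0<Y_i\leq t_n$ is glued in $S_{r_n}$.

Let $k_n$ be the index of the first cut after $t_n$. For large such $n$, Lemmas \ref{Urn}, \ref{Recall}(a) and \ref{Gauge} give
\[\E[V(r_n)|\F_{k_n}]\leq\frac{24r_n}{\mu[0,t_n]}\leq C\,h(r_n).\]
So the event $E_n:=\{V(r_n)\leq2Ch(r_n)\}$ has conditional probability at least $1/2$. For each $N$, L\'evy's zero--one law shows that $\proba(\bigcup_{j\geq N}E_j|\F_{k_n})$ converges to the indicator of this union. Hence, on our event of probability at least $1/2$, a.s.\ infinitely many $E_j$ occur.
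\end{proof}

\section{Hausdorff and packing measures of the looptree}\label{MeasureSec}
\subsection{A zero--one law, and proof of Theorem \ref{LIL}}
Call a measurable function $\Phi$ of a pointed measured metric space \emph{local} if it agrees on any two spaces whose balls of some radius around the marked points are isomorphic.
\begin{lemma}\label{ZeroOne} Outside the finite case, if $\Phi$ is local then $\Phi(\L,\p,y_0)$ is a.s.\ constant.\end{lemma}
\begin{proof}
Let $\Pi$ be a Poisson process on $\R^+\times(\R^+\sqcup\N)\times[0,1]$ of intensity $dt\otimes(\theta_0^2dx+\sum_i\theta_i\delta_i)\otimes du$, independent of the $X_i,U_i$. Replace each label $i\in\N$ by $X_i$, and keep the points $(t,x,u)$ with $x\leq t$. This gives the process $(Y_i,\gamma_i)$. So the looptree is a function of independent blocks, the $n$-th of which consists of $X_n$, $U_n$ and the points of $\Pi$ with $t\in[n-1,n)$. By Kolmogorov's zero--one law, it suffices to show that resampling the first $n$ blocks a.s.\ leaves $\Phi$ unchanged.

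Choose $T>n$ larger than the old and new positions of the resampled atoms $X_i$. After time $T$, both constructions have the same cuts with the same labels and angles, the same atoms, and the same values of $\mu[0,t]$. Choose $x>0$ so that, in both constructions, $(0,x]$ contains no cut, no resampled atom, and no $Z_j$ with $Y_j\leq T$. By induction on the sticks, the set $\LL_x^\uparrow$ is the same in both constructions, with the same distance and the same measure $\hmu$. Outside the finite case $\Lambda[0,x]>0$ a.s., and by \eqref{Add} this set contains all the points of $\LL$ at distance less than $\Lambda[0,x]$ from the root. Since $\p_{Y_j}\to\p$, the two measured looptrees agree near the root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{LIL}]
By Lemma \ref{Sample}(b), we may take for $x$ either the root or a sample of $\p$. By \eqref{UpperLIL} and Proposition \ref{Large}, the $\limsup$ lies a.s.\ in $[c_1,C]$. Proposition \ref{Lower} with $s=K\ell(r)$ gives, for $r$ small,
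\begin{equation}\label{Thin}\proba(V(r)\leq c_2h(r))\leq C\log(1/r)^{-3}\end{equation}
with $c_2>0$ universal. So the $\liminf$ is a.s.\ at least $c$. Outside the finite case, both limits are constant by Lemma \ref{ZeroOne}, and the $\liminf$ is at most $C$ by Proposition \ref{Small}.

In the finite case, let $\Sigma=\sum_i\theta_i$. Then $\p$ is the length measure on the cycles divided by $\Sigma$, and $h(r)\sim r/\Sigma$. The projection of $\p$ onto one cycle is its length measure divided by $\Sigma$, plus an atomic measure. By Lebesgue's differentiation theorem, $\p(B(x,r))\sim2r/\Sigma$ for $\p$-a.e.\ $x$. So both limits are deterministic, and $k_P=2$.
\end{proof}

\subsection{Comparison with the mass measure}
We use the classical density theorems \cite{RT,TT}, in their metric space form \cite{Edgar}. Their constants depend only on the doubling constants of the gauges. For a Borel set $A$ and $\lambda>0$:
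\begin{compactitem}
\item[(i)] if $\limsup\p(B(x,r))/g(r)\leq\lambda$ on $A$, then $\p(A)\leq C\lambda\Ha^g(A)$;
\item[(ii)] if $\limsup\p(B(x,r))/g(r)\geq\lambda$ on $A$, then $\lambda\Ha^g(A)\leq C\p(A)$;
\item[(iii)] if $\liminf\p(B(x,r))/h(r)\leq\lambda$ on $A$, then $\p(A)\leq C\lambda\Pa^h(A)$.
\end{compactitem}
By (i), (iii) and Theorem \ref{LIL}, a.s.\ $\Ha^g\geq c\,\p$ and $\Pa^h\geq c\,\p$. The reverse bounds require a control of the exceptional points.

\begin{lemma}\label{HUp} Almost surely $\Ha^g\leq C\p$.\end{lemma}
\begin{proof}
By (ii), it suffices to prove that $\Ha^g(H_\delta)=0$ for every small $\delta$, where $H_\delta$ is the set of $x$ such that $\p(B(x,r))\leq c_1g(r)/8$ for all $r\leq\delta$. Let $E_n$ be the set of $x$ such that $\p(B(x,r))\leq c_1g(r)$ for all $r\in[e^{-n},e^{-n/2}]$. By Proposition \ref{Large} and Lemma \ref{Sample}(b), $\sum_nn^2\p(E_n)<\infty$ a.s.

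For $n$ large, every $x\in H_\delta$ satisfies $B(x,e^{-n})\subset E_n$, because $g(2r)\leq8g(r)$. By Corollary \ref{Uniform}, a maximal $2e^{-n}$-separated subset of $H_\delta$ thus has at most $Cn\,\p(E_n)/v(e^{-n})$ points. The balls of radius $2e^{-n}$ around them cover $H_\delta$, and $g(4e^{-n})\leq Cv(e^{-n})\log n$. The cost of this cover is at most $Cn\log(n)\,\p(E_n)$, which tends to $0$.
\end{proof}

\begin{lemma}\label{PUp} Almost surely $\Pa^h\leq C\p$, and $\Pa^h=\Pa^h_0$ on compact sets.\end{lemma}
\begin{proof}
Let $T_n:=\{x:\p(B(x,e^{-n}))\leq c_2h(e^{-n})\}$. By \eqref{Thin}, $\sum_nn\,\p(T_n)<\infty$ a.s. We claim that for $\delta$ small and any disjoint balls $B(x_k,r_k)$ with $r_k\leq\delta$,
\begin{equation}\label{Pack}\sum_kh(r_k)\leq C\,\p\Big(\bigcup_kB(x_k,r_k)\Big)+C\sum_{n\geq\log(1/\delta)}n\,\p(T_n).\end{equation}
Indeed, given $k$, choose $n$ with $2e^{-n}\leq r_k<2e^{1-n}$. If $\p(B(x_k,r_k))>c_2h(e^{-n})$, then $h(r_k)\leq C\p(B(x_k,r_k))$. Otherwise $B(x_k,e^{-n})\subset T_n$, and Corollary \ref{Uniform} gives $h(r_k)\leq Cv(e^{-n})\leq Cn\,\p(B(x_k,e^{-n}))$. Summing over $k$ gives \eqref{Pack}. Hence $\Pa^h(F)\leq\Pa_0^h(F)\leq C\p(F)$ for compact $F$. The bound $\Pa^h\leq C\p$ extends to open sets by increasing limits, then to Borel sets by outer regularity of $\p$.

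For the second assertion we adapt an argument of Feng, Hua and Wen \cite{FHW}. Let $F$ be compact, $A\subset F$, $\eta\in(0,1)$, and let $(x_k,r_k)$ be a $\delta$-packing of $F$. When $d(x_k,A)<\eta r_k$, move $x_k$ into $A$ by less than $\eta r_k$ and multiply the radius by $1-\eta$. This yields a $\delta$-packing of $A$. For the other $k$, the balls $B(x_k,\eta r_k)$ are disjoint, avoid $\bar A$, and lie within distance $\delta$ of $F$. Apply \eqref{Pack} to them and let $\delta\to0$:
\[\Pa_0^h(F)\leq(1-\eta)^{-3}\Pa_0^h(A)+C\eta^{-3}\p(F\setminus\bar A).\]
If $F=\bigcup_jA_j$, take $A=A_1\cup\dots\cup A_N$, let $N\to\infty$, and then $\eta\to0$. As $\Pa_0^h$ is finitely subadditive, we get $\Pa_0^h(F)\leq\sum_j\Pa_0^h(A_j)$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}
Let $\nu$ be $\Ha^g$ or $\Pa^h$. We have shown that $\nu=f\,\p$ with $c\leq f\leq C$, and it remains to see that $f$ is a deterministic constant.

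In the finite case, $\nu$ is carried by the cycles. The $\nu$-measure of a short arc is a deterministic and additive function of its length, so it is proportional to the length. This proves the claim.

Now exclude the finite case. On a compact set, $\Ha^g$ and $\Pa^h_0$ are Borel functions of the distances between the points of a dense sequence. So by Lemma \ref{PUp}, $\nu$ is a random measure, and $f$ can be chosen jointly measurable. Let $V_r(x):=\p(B(x,r))$ and $f_r(x):=\nu(B(x,r))/V_r(x)$. With norms in $L^2(\p)$, set
\[\e(r):=\inf_{\varphi\text{ continuous}}\Big(2\|f-\varphi\|_2+\sup_{d(x,x')<r}|\varphi(x)-\varphi(x')|\Big).\]
Then $\e(r)\leq C$, $\e(r)\to0$ as $r\to0$, and by the Cauchy--Schwarz inequality
\[\int V_r\,|f_r-f|\,d\p\leq\iint\1_{d(x,x')<r}|f(x)-f(x')|\,\p(dx)\p(dx')\leq\|V_r\|_2\,\e(r).\]
By Proposition \ref{Moments}, $\E\|V_r\|_2^2=\E[V(r)^2]\leq Cv(r)^2$. So for every $\eta>0$,
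\[\E\int|f_r-f|\,d\p\leq C\,\proba(V(r)\leq\eta v(r))+\frac C\eta\,\E[\e(r)^2]^{1/2}.\]
By Proposition \ref{Lower} and Lemma \ref{Gauge}(b), the first term is at most $Ce^{-c/\eta}$, uniformly in $r\leq1$. Hence the left side tends to $0$ as $r\to0$. Along a deterministic sequence $r_k\to0$, a.s.\ $f_{r_k}\to f$ $\p$-almost everywhere. By Lemma \ref{Sample}(b), the value of $f$ at a sample of $\p$ therefore has the law of $\limsup_kf_{r_k}(y_0)$. This is a local function, so it is constant by Lemma \ref{ZeroOne}. \qed

\section{Moduli of continuity: proof of Theorem \ref{Moduli}}\label{ModuliSec}
Write $L:=\log(1/r)$. By monotonicity and Lemma \ref{Gauge}(d), it is enough to consider $r=e^{-n}$, and we may change $h_*(r)$ by a universal factor.

\subsection{Upper bounds}
Let $t=KL/r$. If $Y_2\leq t$, let $S$ be the set of points of $\LL_{Y_2}$ strictly between $y_1$ and $y_2$ in the contour order. Otherwise let $S=\emptyset$. We have $Y_2\leq t$ when $t/2$ is regular, and then $\hmu(S)\geq d(y_1,y_2)$ by Lemma \ref{Recall}(b). Let $I$ be the set of $j$ with $y_j$ strictly between $y_1$ and $y_2$, and let $Q=|\tau(y_1)-\tau(y_2)|$. By \eqref{Add} and Lemma \ref{Sample}(a), we may apply Lemma \ref{Count} with $M=r$. We get, with $c_3>0$ universal,
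\[\proba\big(d(y_1,y_2)>r,\ |\tau(y_1)-\tau(y_2)|<c_3h_*(r)\big)\leq Cr^7.\]
The same holds for every pair of leaves. Average over the pairs, and use Lemma \ref{Sample}(a), the Portmanteau theorem and Fatou's lemma. This shows that the open set
\[ O_r:=\{(x,x')\in[0,1]^2:\ d(\Cont(x),\Cont(x'))>r,\ |x-x'|<c_3h_*(r)\}\]
has expected area at most $Cr^7$. So a.s.\ its area is less than $r^6$ for $n$ large.

Suppose that $|x-x'|\leq c_3h_*(r)/2$ and $d(\Cont(x),\Cont(x'))>3r$. By \eqref{Rough}, and since $r^3=o(h_*(r))$, the set $O_r$ would then contain a square of side $r^3$. This is impossible, which proves the upper bound for $\Cont$.

By \eqref{Rough}, $\L$ is covered by $r^{-3}$ balls of radius $r$ for all small $r$. Condition on the plane ICRT. Dudley's entropy bound \cite[Chapter 13]{BLM} shows that $\sup_{d(\alpha,\beta)\leq r}|\Fen(\alpha)-\Fen(\beta)|$ has mean at most $C\sqrt{rL}$. By Gaussian concentration, it exceeds its mean by $2\sqrt{rL}$ with probability at most $r^2$. The Borel--Cantelli lemma gives the bound for $\Fen$, and the bound for $\Snake$ follows by composition.

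\subsection{Lower bounds}
For integers $1\leq j\leq r^{-3/4}$ we define disjoint \emph{arcs} $A_j$, with endpoints $\alpha_j$ and $\alpha_{j+1}$:
\begin{compactitem}
\item if $\theta_1>0$, $\alpha_j:=(X_1,jr/\theta_1)$ and $A_j:=\{X_1\}\times[jr/\theta_1,(j+1)r/\theta_1)$;
\item if $\theta_1=0$, so that $\theta_0=1$, $\alpha_j:=(4jr,0)$ and $A_j:=[4jr,4(j+1)r)\times[0,1]$.
\end{compactitem}
All the arcs have the same $\hmu$-measure, $r$ or $4r$. A.s.\ for $r$ small, they avoid $(X_1,U_1)$ in the first case, and lie in stick $0$ in the second. Then $d(\alpha_j,\alpha_{j+1})=r$, the sets $A_j^\uparrow$ are disjoint, and the points strictly between $\alpha_j$ and $\alpha_{j+1}$ belong to $A_j^\uparrow$. Hence
\begin{equation}\label{Gap}0\leq\tau(\alpha_{j+1})-\tau(\alpha_j)\leq R_\infty(A_j).\end{equation}

Let $t=L/(32r)$, and let $k$ be the index of the first cut after $t$. Call an arc \emph{bare} if no stick with $Y_i\leq t$ is glued in it. Given $\mu$, the arcs are bare independently, each with probability at least $e^{-4rt}=r^{1/8}$. So a.s.\ for $n$ large there are at least $r^{-5/8}/2$ bare arcs. Their union $A$ then satisfies $\hmu(A)\geq r^{3/8}/2$ and $R_k(A)=\hmu(A)/\mu[0,Y_k]$. By Lemma \ref{Recall}(a), a.s.\ for $n$ large all the sticks of index at least $k$ have mass at most $r^{1/2}$.

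All these conditions are $\F_k$-measurable. When they hold, Lemma \ref{Urn} and Chebyshev's inequality give $\proba(R_\infty(A)>2R_k(A)|\F_k)\leq2r^{1/8}$, which is summable in $n$. So a.s.\ for $n$ large, at least half of the bare arcs satisfy
\[ R_\infty(A_j)\leq16r/\mu[0,t]\leq C\,h_*(r).\]
With \eqref{Gap}, this proves the lower bound for $\Cont$.

There are at least $r^{-1/2}$ such arcs. Condition on the plane ICRT. In the second case, the increments $\Fen(\alpha_{j+1})-\Fen(\alpha_j)$ are independent centered Gaussians of variance $2r/3$. In the first case, write the bridge $\Brown_1$ as a Brownian motion minus a linear function. The increments are then independent centered Gaussians of variance $r$, plus a common term $O(r)$. Each of these Gaussians exceeds $\sqrt{rL}/2$ with probability at least $r^{1/4}$. So one of them does, outside probability $\exp(-r^{-1/4})$. This proves the lower bounds for $\Fen$ and $\Snake$. \qed

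\section{Proof of Theorem \ref{GFFThm}}\label{GFFSec}
Assume that \eqref{Test} fails. In the finite case the rate of the cuts is bounded, and after time $X_1$ sticks are attached at $X_1$ at rate $\theta_1$. So infinitely many segments of length at least $1$ are attached at $X_1$. They carry independent Brownian motions, hence $\GFF$ is unbounded on every neighbourhood of $X_1$.

From now on we exclude the finite case. We build sets of not too small mass on which $\GFF$ is larger and larger. This is in the spirit of the proof of non-compactness in \cite[Section 6.3]{BR20}, which goes back to \cite{ADGO}, and which \cite{BR22} suggested adapting.

Define $t_n$ by $m(t_n)=4^n$. Then $t_0\geq1$, and $t_{n+1}\geq4t_n$ by concavity. The part of the integral \eqref{Test} over $[t_{n-1},t_n]$ is at most $2^{1-n}\log(t_n/t_{n-1})$. For a constant $\e\in(0,1]$ fixed below, let
\[ s_n:=2^n\wedge\e\log(t_n/t_{n-1}),\qquad\delta_n:=4^{-n}s_n\leq2^{-n}.\]
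Then $\sum_n2^{-n}s_n=\infty$. The series still diverges if we keep only the $n$ with $s_n\geq1$, which we call \emph{active}.

For an active $n$ and $S\subset[0,t_n]$, let $S'$ be the set of $x\in(t_n+2\delta_n,t_{n+1}]$ such that:
\begin{compactitem}
\item the interval $(x-2\delta_n,x]$ contains exactly one cut $Y_i$, and $Y_i\leq x-\delta_n$;
\item $Z_i\in S$, and $\Brown(x)-\Brown(Y_i)\geq2^{-n}s_n$.
\end{compactitem}
Let $\mathcal K_n$ be generated by $\mu$, the $(Y_i,Z_i)$ with $Y_i\leq t_n$, and $\Brown$ on $[0,t_n]$.

\begin{lemma}\label{Step}
There is a universal $C_1\geq1$, independent of $\e$, such that the following holds for almost every $\mu$ and every active $n$ large enough. If $S\subset[0,t_n]$ is $\mathcal K_n$-measurable and $\mu(S)>0$, then
\[\proba\big(\mu(S')<e^{-C_1s_n}\mu(S)\,\big|\,\mathcal K_n\big)\leq\frac{e^{C_1s_n}}{\mu(S)\sqrt{t_n}}.\]
\end{lemma}
\begin{proof}
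By Lemma \ref{Recall}(a), for $n$ large $\mu[0,t_{n+1}]\leq5\cdot4^n$ and $\mu(t_n+2\delta_n,t_{n+1}]\geq4^n$. Let $Q_n$ be the $\mu\otimes\mu$-measure of the set of $(x,x')\in(t_n,t_{n+1}]^2$ with $|x-x'|\leq2\delta_n$. Treating separately the pairs $(X_i,X_i)$, and using the concavity of $m$, we get
\[\E[Q_n]\leq m'(t_n)+4\delta_nm'(t_n)4^{n+1}\leq(1+16\log t_n)\,4^n/t_n.\]
So a.s.\ $Q_n\leq4^n/\sqrt{t_n}$ for $n$ large.

Condition on $\mathcal K_n$, and let $\mathcal N$ be a standard Gaussian. For $x\in(t_n+2\delta_n,t_{n+1}]$,
\[\delta_n\mu(S)\geq\proba(x\in S')\geq\delta_n\mu(S)\,e^{-10s_n}\,\proba(\mathcal N\geq\sqrt{s_n})\geq4^{-n}e^{-Cs_n}\mu(S).\]
The events $\{x\in S'\}$ and $\{x'\in S'\}$ are independent when $|x-x'|>2\delta_n$. Hence $\mu(S')$ has mean at least $e^{-Cs_n}\mu(S)$, and variance at most $Q_n\delta_n\mu(S)\leq s_n\mu(S)/\sqrt{t_n}$. Chebyshev's inequality concludes, since $s_n\geq1$.
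\end{proof}

\begin{proof}[Proof of Theorem \ref{GFFThm}]
Take $\e=1/(4C_1)$, so that $C_1\sum_{j\leq n}s_j\leq\frac14\log t_n$. Let $I\subset\R^+$ be a nonempty open interval with rational endpoints. Outside the finite case, $\mu(I)>0$ a.s. For $N$ large, let $S_N:=I$. For $n\geq N$, let $S_{n+1}:=S_n'$ if $n$ is active, and $S_{n+1}:=S_n$ otherwise.

Say that step $n$ fails if $\mu(S_{n+1})<e^{-C_1s_n}\mu(S_n)$. If no step before $n$ has failed, then $e^{-C_1s_n}\mu(S_n)\geq\mu(I)t_n^{-1/4}$. By Lemma \ref{Step}, given $\mu$, the probability that some step fails is at most $\sum_{n\geq N}t_n^{-1/4}/\mu(I)$. This tends to $0$ as $N\to\infty$.

If no step fails, every $S_n$ is nonempty. Its points lie within $d_\T$-distance $\sum_{j\geq N}2\delta_j\leq2^{2-N}$ of $I$, and satisfy
\[\GFF(x)\geq\inf_I\GFF+\sum_{N\leq j<n,\ j\text{ active}}2^{-j}s_j.\]
The right side tends to $\infty$ with $n$. Letting $N\to\infty$, we find that a.s.\ $\GFF$ is unbounded on the $\eta$-neighbourhood of $I$ for every $\eta>0$. Every nonempty open subset of $\T$ contains such a neighbourhood.
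\end{proof}

\end{document}
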